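\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{quest}[prop]{Question}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
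\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Integral points of loop quiver moduli spaces]{Integral points of loop quiver moduli spaces\\ and the distribution of the type map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Representations of quivers (16G20), Varieties over global fields (11G35), Brauer groups (14F22)}

\begin{document}

\begin{abstract}
A point over a number field of the moduli space of simple $n$-dimensional representations of the $m$-loop quiver comes from a representation over a central division algebra, called its type. We prove an asymptotic formula for the number of integral points of bounded size, all types together, on a dense open subset of this moduli space. The formula holds for all but finitely many pairs $m,n\geq2$, and in particular for pairs of matrices of any size $n\geq 23$. We deduce that the type has a limiting distribution: its local invariants follow explicit laws and are independent, apart from the reciprocity law. This gives the exact probability that a representation is defined over its field of moduli.
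\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For integers $m,n\geq 2$, let
\[\cM=\Mat_n^m/\!/\PGL_n\]
be the moduli space of semisimple $n$-dimensional representations of the quiver with one vertex and $m$ loops. It is an affine cone of dimension $(m-1)n^2+1$, whose coordinate ring is generated by the traces of words in $m$ matrices \cite{Pr}. We write $\cM^{gs}$ for the open subset of geometrically stable, that is, absolutely simple, representations. These are the basic quiver moduli spaces: Schofield \cite{Sc} showed that, over an algebraically closed field, every moduli space of stable quiver representations is birational to that of a loop quiver.

A rational point of a quiver moduli space need not come from a rational representation. Hoskins and Schaffhauser \cite{HS} measured the obstruction by a \emph{type map} with values in the Brauer group, and they identified its fibres with sets of representations over division algebras (see also \cite{KoS}). In our case, a point $z\in\cM^{gs}(k)$ is the same thing as a central simple $k$-algebra $A$ of degree $n$ with $m$ generators, up to isomorphism, and its type is $\cT(z)=[A]\in\Br(k)$. The corresponding representation can be defined over $k$ exactly when $\cT(z)=0$. It is asked in \cite{HS} which types occur. In this paper, $k$ is a number field and we determine how often each type occurs.

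\subsection{Counting integral points}

For a finite place $v$, let $\cM(O_v)\subset\cM(k_v)$ be the set of points at which every word has an integral characteristic polynomial. A \emph{window} is a product $\Omega=\prod_v\Omega_v$ of subsets $\Omega_v\subset\cM(k_v)$ such that:
\begin{itemize}
\item for $v$ finite, $\Omega_v$ is open and closed in $\cM(O_v)$, and is equal to it for almost all $v$;
\item for $v$ infinite, $\Omega_v$ is bounded and its boundary has measure zero.
\end{itemize}
We obtain $R\cdot\Omega$ by multiplying the matrices by $R>0$ at the infinite places. Let $\Omega^A\subset\Omega$ be the set of $(z_v)$ such that each $z_v$ is geometrically stable of type $A\otimes k_v$. The disjoint union $\Omega^{\Br}$ of the sets $\Omega^A$ consists of the points whose local types are almost all trivial and satisfy $\sum_v\inv_v\cT(z_v)=0$. Let $\tau=\prod_v\tau_v$ be the Tamagawa measure (\textit{cf.}\ \S\ref{measures}).

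We make the following assumption, which excludes only finitely many pairs $(m,n)$:
\begin{equation}\label{H}
n\text{ is prime and }(m,n)\neq(2,2),\qquad\text{or}\qquad (m-1)n^2\geq 500.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{H}. There is a dense open subset $U\subset\cM^{gs}$, defined over $\Q$ and invariant under scaling, such that for every number field $k$ and every window $\Omega$,
\[\#\big(U(k)\cap R\cdot\Omega\big)=\big(n\,\tau(\Omega^{\Br})+o(1)\big)\,R^{[k:\Q]mn^2}\qquad(R\to\infty).\]
The number of these points having a given type $A$ is $\big(n\,\tau(\Omega^A)+o(1)\big)R^{[k:\Q]mn^2}$.
\end{thm}

Thus the integral points of $U$ become equidistributed in the Brauer--Manin set of the type, as they do on the Hardy--Littlewood varieties of Borovoi and Rudnick \cite{BR}. The leading constant is a sum of $n$ Euler products:
\[n\,\tau(\Omega^{\Br})=\sum_{b\in\Z/n}\ \prod_v\int_{\Omega_v}e^{2\pi i\,b\inv_v\cT(z)}\,d\tau_v(z).\]
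The index set is the geometric Brauer group of $\cM^{gs}$, computed by Reineke and Schr\"oer \cite{RS}. This group cannot be seen on a smooth projective model of $\cM$, whose geometric Brauer group vanishes by a theorem of Saltman \cite{Sa}.

\subsection{Applications to fields of moduli and fields of definition}

Take $\Omega_v=\cM(O_v)$ at all finite places, and let $\Omega_v$ be a neighbourhood of the vertex of the cone at the infinite places. Let $a_v\in\frac1n\Z/\Z$ be independent random variables, where $a_v$ is the invariant of the type of a $\tau_v$-random point of $\Omega_v$.

\begin{thm}\label{law}
Assume \eqref{H}. Almost surely, $a_v=0$ for almost all $v$. For each central simple $k$-algebra $A$ of degree $n$, the proportion of the points of $U(k)\cap R\cdot\Omega$ of type $A$ tends to
\[\operatorname{Prob}\Big(a_v=\inv_vA\text{ for all }v\ \Big|\ \sum_va_v=0\Big)>0.\]
At a finite place of norm $q$, the probability that $a_v$ is a given element of order $s$ is proportional to
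\begin{equation}\label{mass}
\frac{1-q^{-1}}{s}\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\sum_{\substack{r_1+\dots+r_j=n/s\\ r_i\geq1}}
\frac{q^{-(m-1)(n^2-s\sum r_i^2)/2}}{\prod_{i=1}^j\prod_{b=1}^{r_i}(1-q^{-sb})}.
\end{equation}
In particular, the proportion of these representations that are defined over their field of moduli tends to a limit strictly between $0$ and $1$.
\end{thm}

For example, if $n=2$, $m\geq3$ and $k$ is totally imaginary, this last limit is
\begin{equation}\label{quat}
\frac{2}{\zeta_k(m)^{-1}+\zeta_k(m-1)^{-1}}\ \prod_{v\nmid\infty}\Big(1-\frac{q_v^{1-m}+q_v^{-m}}2\Big).
\end{equation}

The same law governs rational points. Let $k=\Q$, and choose a continuous function $|\cdot|$ on $\cM(\R)$ that is homogeneous of degree one and positive away from the vertex. The \emph{naive height} of $z\in\cM^{gs}(\Q)$ is $H(z)=t\max(1,|z|)$, where $t$ is the least positive integer such that $t\cdot z$ is integral. Take $\Omega_\infty=\{|z|\leq1\}$.

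\begin{cor}\label{rational}
Assume \eqref{H}. As $B\to\infty$,
\[\#\{z\in U(\Q):H(z)\leq B\}\sim\frac{n\,\tau(\Omega^{\Br})}{\zeta(mn^2+1)}\,B^{mn^2+1},\]
and the types of these points have the limiting distribution of Theorem \ref{law}.
\end{cor}

\subsection{The method and its relation to earlier work}

Over a finite field all types are trivial, and the points of $\cM^{gs}$ were counted by Reineke \cite{Re}. Over local fields, integrals of the Hasse invariant like those above were related to BPS invariants by Carocci, Orecchia and Wyss \cite{COW} and by Groechenig, Wyss and Ziegler \cite{GWZ}. Our proof of \eqref{mass} uses convexity in the Bruhat--Tits building, as \cite{GWZ} does. Over number fields, the frequency with which a Brauer class specialises to zero was first studied by Serre \cite{Se}. There the parameter space is an affine or projective space, so the total number of points is known in advance.

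For us, the total number of points is the main difficulty. The points of one type are the orbits of a group on a vector space, and we count them by the geometry of numbers, in the spirit of the work of Bhargava, Shankar and Wang on coregular representations \cite{BSW}. But there are infinitely many types, and an algebra can contribute when its discriminant is a power of $R$. In that range a ball of radius $R$ may contain far more elements of a maximal order than its volume predicts, and the number of classes of maximal orders is itself a large power of $R$.

We overcome this in two steps. First, the arithmetic tensor product theorem of Chen \cite{Ch} gives an analogue of Clifford's inequality: large discriminant forces a maximal order to have few short elements (Proposition \ref{clifford}). Second, we count maximal orders together with \emph{one} short element, using its characteristic polynomial. The result is essentially independent of the algebra (Proposition \ref{spectral}). The remaining $m-1$ matrices then provide a saving which exceeds the number of algebras.

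\subsection{Related open questions}

The pair $(m,n)=(2,2)$ is a true exception to the first assertion of Theorem \ref{law}, as \eqref{mass} gives the non-trivial local type a probability of about $1/2q$. For the other pairs excluded by \eqref{H}, our proof gives the formula for each fixed type but does not control the sum over all types. Note also that the naive height rounds denominators up to integers, so Corollary \ref{rational} is not a statement about a Weil height.

\begin{quest}
Does Theorem \ref{main} hold for all $(m,n)\neq(2,2)$? Is there a similar law for the type on projective moduli spaces of arbitrary acyclic quivers, with the anticanonical height?
\end{quest}

\subsection{Structure of the paper}

In \S\ref{local} we fix the measures and compute the volume of each local type. In \S\ref{slopes} we bound the number of short elements of a maximal order and define $U$. In \S\ref{orbital} we bound the same number on average, using orbital integrals. The results stated above are proved in \S\ref{proofs}.

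\medskip
\noindent\textbf{Notation.} We write $\A$ for the ad\`eles of $k$, $O_k$ for its integers and $q_v$ for the norm of a finite place $v$. We put $t^+=\max(t,0)$ and
\[h=[k:\Q]\log R,\]
and we assume $h\geq1$. Implied constants may depend on $k,m,n,\Omega$ and $\eps$, but \emph{never on the algebra $A$}.

\section{Types and local volumes}\label{local}

\subsection{The type map}

Let $F$ be a field of characteristic zero and $A$ a central simple $F$-algebra of degree $n$. The group $G=G_A=A^\times/\mathbb G_m$ acts on $A^m$ by conjugation, and the reduced traces of words define the quotient map $\pi:A^m\to\cM_F$. The set $(A^m)^{gs}$ of tuples that generate $A$ is a $G$-torsor over $\cM^{gs}_F$. The decomposition of \cite[Theorem 1.2]{HS} takes the form
\begin{equation}\label{decomp}
\cM^{gs}(F)=\bigsqcup_A\ (A^m)^{gs}/G_A(F),
\end{equation}
and we normalise the type map so that it sends the term indexed by $A$ to $[A]$.

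Suppose that $F=k_v$ with $v$ finite, and that $x$ generates $A$. Then $\pi(x)\in\cM(O_v)$ if and only if $x$ lies in a maximal order. Indeed, if all words have integral trace, then $O_v\langle x\rangle$ is contained in the dual of the lattice spanned by a basis of words, so it is an order. The converse is clear.

For an algebra $A$ over $k$, let $s_v$ be the index of $A_v=A\otimes k_v$. We measure the ramification of $A$ by the following sums over finite places:
\[\ell=\ell(A)=\sum_v(1-s_v^{-1})\log q_v,\qquad \ell_0=\ell_0(A)=\sum_{s_v>1}\log q_v.\]
Then $\ell\leq\ell_0\leq2\ell$, and the discriminant of a maximal order has norm $e^{n^2\ell}$. Since $A$ is determined by its local invariants,
\begin{equation}\label{algebras}
\#\{A:\ell_0(A)\leq t\}\ll e^{(1+\eps)t}.
\end{equation}

\subsection{Measures}\label{measures}

Fix a non-trivial character $\psi=\prod\psi_v$ of $\A/k$. We give $k_v$ and $A_v$ the measures that are self-dual for $\psi_v(tt')$ and $\psi_v(\Trd yy')$. We give $G(k_v)$ the quotient of $dy/|\Nrd y|^n$ by $dt/|t|$. The products of these measures are the Tamagawa measures. Hence $(A\otimes\A)/A$ has volume $1$ and, by Weil \cite[Chapter III]{We},
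\begin{equation}\label{tamagawa}
\vol[G]=n,\qquad\text{where }[G]=G(k)\backslash G(\A).
\end{equation}
The action of $G(k_v)$ on $(A_v^m)^{gs}$ is free and proper. We define $\tau_v$ to be the quotient measure on each term of \eqref{decomp}, extended by zero to $\cM(k_v)$. Changing $\psi_v$ multiplies $\tau_v$ by a constant.

Suppose that $v$ is finite and that $\psi_v$ has conductor $O_v$. Write $q=q_v$ and $A_v=\Mat_r(\Delta)$, where $\Delta$ is a division algebra of degree $s$. Let $\cH$ be the hereditary order stabilising a lattice chain of type $(r_1,\dots,r_j)$. Its dual is its radical divided by a uniformiser of $k_v$, and its semisimple quotient is $\prod_i\Mat_{r_i}(\mathbb F_{q^s})$. Therefore
\begin{equation}\label{volumes}
\vol(\cH)=q^{-(n^2-s\sum r_i^2)/2},\qquad
\vol(\cH^\times/O_v^\times)=\frac{\vol(\cH)}{1-q^{-1}}\prod_{i=1}^j\prod_{b=1}^{r_i}(1-q^{-sb}).
\end{equation}

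\begin{prop}\label{localvolume}
With these assumptions, the set of points of $\cM(O_v)$ of type $A_v$ has volume \eqref{mass}.
\end{prop}

\begin{proof}
Let $x$ generate $A_v$. The $x$-stable lattice chains form a subcomplex of the building of $G(k_v)$. It is finite, as the action is proper, and it is non-empty exactly when $\pi(x)$ is integral. It is also convex. Indeed, it consists of the classes of norms on $\Delta^r$ for which all $\|x_i\|\leq1$, and in each apartment these conditions are linear inequalities. Its Euler characteristic is therefore the indicator function of integrality.

A simplex with $j$ vertices gives $js$ chains with a marked lattice, modulo $k_v^\times$. The marked chains of a given type form one $G(k_v)$-orbit, with stabiliser $\cH^\times/O_v^\times$. Thus
\[1_{\cM(O_v)}(\pi(x))=\sum_{r_1+\dots+r_j=r}\frac{(-1)^{j-1}}{js\,\vol(\cH^\times/O_v^\times)}\int_{G(k_v)}1_{\cH^m}(g^{-1}xg)\,dg.\]
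We integrate over $(A_v^m)^{gs}/G(k_v)$ and apply \eqref{volumes}.
\end{proof}

From now on we assume that $(m,n)\neq(2,2)$. Then $(m-1)(n-1)\geq2$ and $(m-1)n^2/4\geq2$. So the volume \eqref{mass} is $1+O(q^{-2})$ for $s=1$ and $O(q^{-2})$ for $s>1$. In particular, the products defining $\tau$ converge absolutely. For the same reason,
\begin{equation}\label{summable}
\sum_Ae^{-(m-1)n^2\ell(A)/2}<\infty.
\end{equation}

\section{Slopes and short elements}\label{slopes}

In this section, $A=\Mat_r(D)$ for a central division algebra $D$ over $k$. We choose a maximal order $O_D$ and put $\cO=\Mat_r(O_D)$. At a finite place, we identify $O_{D,v}$ with a matrix ring over the valuation ring of a division algebra $\Delta_v$, and we let $\|y\|_v$ be the largest absolute value of an entry of $y\in A_v$. At an infinite place, we identify $D_v$ with a real, complex or quaternionic matrix algebra and use the operator norm. Let $K_v\subset G(k_v)$ be the image of $\{u:\|u\|_v=\|u^{-1}\|_v=1\}$. Put $K=\prod_vK_v$ and $K_f=\prod_{v\nmid\infty}K_v$. By \eqref{volumes},
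\begin{equation}\label{volK}
\vol(K_f)^{-1}\ll e^{n^2\ell/2}.
\end{equation}

For $g\in G(\A)$, we wish to bound the size of
\[B(g,R)=\{y\in A:\ \|g_v^{-1}yg_v\|_v\leq1\text{ for }v\nmid\infty,\quad\|g_v^{-1}yg_v\|_v\leq R\text{ for }v\mid\infty\}.\]
This is a ball in the maximal order of $A$ determined by $g$.

\subsection{The Harder--Narasimhan filtration}

Choose a totally imaginary finite Galois extension $k'/k$ that splits $D$ and whose ramification index at each finite $v$ is divisible by $s_v$. Extend the norms to $D\otimes k'$: at finite places by extension of scalars, and at infinite places by extending the adjoint involution antilinearly. After an unramified extension that splits $\Delta_v$, its norm becomes the operator norm of a space with an orthogonal basis of lengths $|\varpi_v|^{i/s_v}$, where $\varpi_v$ is a uniformiser of $k_v$. So the condition on ramification ensures that the unit balls at the finite places define a maximal order of $D\otimes k'$. Consequently, our norms are the operator norms of a Hermitian vector bundle $W_D$ over $O_{k'}$.

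Let $W=W_D^r$, which has rank $n$. For $g\in(A\otimes\A)^\times$, let $W_g$ be the bundle with the same generic fibre and with norms $\|g_v^{-1}(\cdot)\|$. Its operator norms are $\|g_v^{-1}yg_v\|$. We divide all Arakelov degrees by $[k':k]$, so an element of $B(g,R)$ is an endomorphism of $W_g$ of height at most $h$. For slopes, slope inequalities and the Harder--Narasimhan filtration of Hermitian bundles, see \cite{Gr,Ch}.

\begin{defn}
We let $\lambda(g)=(\lambda_1\geq\dots\geq\lambda_n)$ be the Harder--Narasimhan slopes of $W_g$, repeated according to rank and translated so that their sum is zero. We put $\delta(g)=\lambda_1-\lambda_n$.
\end{defn}

These depend only on the image of $g$ in $[G]/K$. An element of $\operatorname{Gal}(k'/k)$ acts on $A\otimes k'$ as conjugation by a semilinear automorphism of the generic fibre of $W_g$. This automorphism respects the operator norms, so it respects the local norms up to scalars, and hence it preserves the Harder--Narasimhan filtration. The stabiliser of the filtration is therefore a parabolic subgroup of $G$ defined over $k$. In particular, $\lambda(g)=0$ if $A$ is a division algebra.

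After multiplying $g$ by $G(k)$ and $K$, we may assume that this parabolic is a group $P$ of block upper triangular matrices and that $g\in P(\A)$. If $g$ has diagonal blocks $g_a$ of degrees $n_a$, the graded pieces are the semistable bundles $W_{g_a}$. Up to a common constant, their slopes are $n_a^{-1}\log|\Nrd g_a|_\A$.

\begin{lemma}\label{cuspvolume}
For a decreasing sequence $\lambda\in\R^n$, the set of $g\in[G]$ with $\|\lambda(g)-\lambda\|_\infty\leq1$ has volume $\ll\exp\big(-\sum_{i<j}(\lambda_i-\lambda_j)\big)$.
\end{lemma}

\begin{proof}
By uniqueness of the filtration, the part of $[G]$ belonging to $P$ is the quotient by $P(k)$ of the set of $g\in P(\A)K$ whose diagonal blocks are semistable with strictly decreasing slopes. Positive real scalars in the blocks preserve semistability and translate the slopes freely. By the Iwasawa integration formula, the image under $\lambda$ of the measure on this part is
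\[c_P\exp\Big(-\sum_{i<j}(\lambda_i-\lambda_j)\Big)\,d\lambda\]
on the open chamber of $P$, for some constant $c_P$. Its total mass is at most $n$ by \eqref{tamagawa}. As the chamber depends only on the block sizes, we get $c_P\ll1$.
\end{proof}

\subsection{A Clifford inequality for maximal orders}

We use the following theorem of Chen \cite[Theorem 1.1]{Ch}. For non-zero Hermitian bundles $W'$ and $W''$ over any number field, with degrees divided by the degree of that field,
\[\mu_{\max}(W'\otimes W'')\leq\mu_{\max}(W')+\mu_{\max}(W'')+\log(\operatorname{rk}W'\cdot\operatorname{rk}W'').\]
It is essential for us that the error does not depend on the field.

\begin{prop}\label{clifford}
Let $\lambda=\lambda(g)$ and $\sigma_{ij}=h+\lambda_i-\lambda_j$. Then
\[\log\#B(g,R)\leq\sum_{i,j=1}^n\Big(\sigma_{ij}^+-\tfrac12\min(\sigma_{ij}^+,\ell)\Big)+O(1).\]
\end{prop}

\begin{proof}
Assume that $g\in P(\A)$ as above, and decompose $A$ into blocks $A_{ab}$. Conjugation by $g$ preserves the filtration of $A$ by the subspaces $\bigoplus_{b-a\geq c}A_{ab}$, and acts on its graded pieces by $y\mapsto g_a^{-1}yg_b$. Taking differences of elements that agree modulo a step of this filtration, we get
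\[\#B(g,R)\leq\prod_{a,b}\#B_{ab}.\]
Here $B_{ab}$ is the set of $y\in A_{ab}$ such that $\|g_a^{-1}yg_b\|_v$ is at most $1$ at the finite places and at most $2R$ at the infinite places.

Fix a block. Let $T=n_an_b$ be its dimension and let $\sigma$ be the common value of the $\sigma_{ij}$ belonging to it. Let $V$ be the $k$-span of $B_{ab}$, of dimension $t$. Let $\Lambda\subset V$ be the lattice cut out by the finite conditions, equipped with the Hilbert--Schmidt metrics. It contains a $\Q$-basis of $V$ of vectors of length $\ll R$, so its points in the ball can be bounded by volume:
\begin{equation}\label{blichfeldt}
\log\#B_{ab}\leq th+\deg\Lambda+O(1).
\end{equation}
Let $\Lambda'$ be the saturation of $\Lambda\otimes O_{k'}$ in $W_{g_b}^\vee\otimes W_{g_a}$. Both factors are semistable, so Chen's theorem gives $\deg\Lambda'\leq t(\sigma-h)+O(1)$.

At a finite place, $V_v$ has an orthogonal basis of lengths $|\varpi_v|^{w_1},\dots,|\varpi_v|^{w_t}$ with $0\leq w_i<1$. This place contributes $(\sum w_i)\log q_v$ to $\deg\Lambda'-\deg\Lambda$. The graded space associated with the norm on $V_v$ embeds in that of $A_{ab,v}$. So the $w_i$ form a sub-multiset of the $T$ weights of $A_{ab,v}$, which are equally distributed among $0,1/s_v,\dots,1-1/s_v$. These $T$ weights have sum $\frac T2(1-s_v^{-1})$, and each of the $T-t$ omitted ones is at most $1-s_v^{-1}$. Hence
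\[\sum w_i\geq(t-T/2)^+(1-s_v^{-1}).\]
Summing over $v$ and substituting in \eqref{blichfeldt}, we obtain
\[\log\#B_{ab}\leq t\sigma-(t-T/2)^+\ell+O(1).\]
The maximum of $t\sigma-(t-T/2)^+\ell$ on $[0,T]$ is attained at $0$, $T/2$ or $T$, and equals $T(\sigma^+-\frac12\min(\sigma^+,\ell))$.
\end{proof}

It is convenient to express these bounds through the non-increasing function
\[\varphi(u)=\#\{(i,j):\lambda_i-\lambda_j>u\},\]
which satisfies $\varphi(u)+\varphi(-u)=n^2$ for almost all $u$. Put
\[\Theta=\int_0^h\varphi,\qquad E=\int_h^\infty\varphi,\qquad S=\frac12\int_{-h}^{\ell-h}\varphi.\]
Then $\sum_{i<j}(\lambda_i-\lambda_j)=\Theta+E$, and Proposition \ref{clifford} reads
\begin{equation}\label{clifford2}
\#B(g,R)\ll e^{n^2h+E-S}.
\end{equation}
Each of $\Theta$, $E$ and $S$ changes by $O(1)$ when $\lambda$ moves in a unit cube.

\subsection{The open subset $U$}

If $\cL\subset\Mat_n^m$ is a coordinate subspace stable under the upper triangular Borel subgroup, then $\PGL_n\cdot\cL$ is closed. Let $Z$ be the union of the finitely many sets of this form that are proper subsets of $\Mat_n^m$.

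By a theorem of Klep and \v Spenko \cite{KS}, there are $n^2$ words $w_i$ of length $2\lceil\log_2n\rceil$ in $x_1,x_2$ whose values at a general pair form a basis of $\Mat_n$. Consider the non-zero invariants
\[\Gamma=\det\big(\operatorname{tr}(w_iw_j)\big),\qquad
\Gamma'=\begin{cases}\operatorname{tr}([x_1,x_2]x_3)&\text{if }m\geq3,\\ \operatorname{tr}([x_1,x_2]^2)&\text{if }m=2.\end{cases}\]

\begin{defn}
We let $U\subset\cM^{gs}$ be the image of the set of generating tuples $x\notin Z$ such that $\Gamma(x)\Gamma'(x)\neq0$ and $x_1$ has distinct eigenvalues.
\end{defn}

The first part of the next lemma is a filtered form of the tangent space argument familiar from the theory of general subrepresentations.

\begin{lemma}\label{generic}
Suppose that there is $x\in B(g,R)^m$ with $\pi(x)\in U$. Then:
\begin{enumerate}
\item $\varphi(u)\geq m\,\varphi(u+h)$ for all $u\geq0$;
\item $\delta(g)\leq2nh$ and $\Theta-(m-1)E\geq\min(\delta(g),h)$;
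\item $\Theta\leq\frac5{12}n^2h$;
\item $\ell\leq4\lceil\log_2n\rceil h+O(1)$;
\item if $n$ is prime, then $\ell_0\leq(\deg\Gamma')h+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of the generic fibre of $W_g$ adapted to the Harder--Narasimhan filtration. Let $\cL_u\subset\Mat_n$ be the space of matrices whose $(i,j)$ entry vanishes when $\lambda_j-\lambda_i>u$. Then $\cL_u\cL_{u'}\subset\cL_{u+u'}$. As the $x_i$ have height at most $h$, the slope inequality gives $x\in\cL_h^m$. Since $x\notin Z$, the conjugates of $\cL_h^m$ fill $\Mat_n^m$. By generic smoothness, there is $y\in\cL_h^m$ such that $\xi\mapsto([\xi,y_i])_i$ maps $\Mat_n$ onto $(\Mat_n/\cL_h)^m$. This map induces a surjection
\[\Mat_n/\cL_u\longrightarrow(\Mat_n/\cL_{u+h})^m,\]
and comparing dimensions gives (1).

By (1), $\varphi(2nh)\leq n^2/4^n<1$, so $\delta(g)\leq2nh$. Moreover,
\[\Theta-(m-1)E=\int_0^\infty\big(\varphi(u)-m\varphi(u+h)\big)\,du.\]
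The integrand is non-negative, and it is at least $1$ for $(\delta(g)-h)^+\leq u<\delta(g)$. This proves (2).

By (1) again, $\varphi(h)\leq\varphi(0)/2\leq n^2/4$. So at least $n^2/2$ ordered pairs satisfy $|\lambda_i-\lambda_j|\leq h$. Cut $\R$ into consecutive half-open intervals of length $h$, and let $N_c$ be the number of $\lambda_i$ in the $c$-th interval. Then
\[n^2/2\leq\sum_{|c-c'|\leq1}N_cN_{c'}\leq3\sum_cN_c^2.\]
The average of $\sum N_c^2$ over all translates of the partition is $\sum_{i,j}(1-|\lambda_i-\lambda_j|/h)^+=n^2-2\Theta/h$. This gives (3).

The tuple $x$ lies in a maximal order. So $\Gamma(x)$ is a non-zero element of $O_k$ divisible by an ideal of norm $e^{n^2\ell}$. As $\Gamma$ has degree $4n^2\lceil\log_2n\rceil$, we get (4). If $n$ is prime and $s_v>1$, then $A_v$ is a division algebra with commutative residue field. Thus $[x_1,x_2]$ lies in its maximal ideal and $v$ divides $\Gamma'(x)$. This gives (5).
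\end{proof}

\section{Maximal orders with one short element}\label{orbital}

The goal of this section is to bound the integral over $[G]$ of the number of regular elements of $B(g,R)$, uniformly in $A$.

\subsection{A uniform bound for orbital integrals}

Let $F=k_v$ with $v$ finite, with ring of integers $O$, uniformiser $\varpi$ and $|\varpi|=q^{-1}$. Let $y$ be an element of a central simple $F$-algebra $A$ of degree $n$, whose reduced characteristic polynomial $\chi$ is separable and integral. Put $L=F[y]$ and $I=[O_L:O[y]]$. For a hereditary order $\cH\subset A$, define
\[\Orb(y,\cH)=\int_{L^\times\backslash A^\times}1_\cH(g^{-1}yg)\,dg,\qquad\vol(\cH^\times)=\vol(O_L^\times)=1.\]
For maximal orders of $\Mat_n(F)$, bounds of the following kind are due to Yun \cite{Yu}. We need them for all hereditary orders.

\begin{lemma}\label{splitorb}
If $A=\Mat_n(F)$ and $q\geq2n$, then $\Orb(y,\cH)\leq C_nI(1+\log_qI)^n$, where $C_n$ depends only on $n$.
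\end{lemma}

\begin{proof}
Identify $F^n$ with $L$. The integral is the number of $y$-stable chains $\Lambda_0\supset\dots\supset\Lambda_e=\varpi\Lambda_0$, of the type of $\cH$, such that $O_L\Lambda_0=O_L$. For such a chain, the units of $O_L$ fill a proportion at least $1-n/q\geq1/2$ of $\Lambda_0$. Dividing the chain by such a unit and averaging, we find
\begin{equation}\label{chains}
\Orb(y,\cH)\leq2\sum_{1\in\Lambda_0\subset O_L}[O_L:\Lambda_0],
\end{equation}
where the sum is over $y$-stable chains.

Encode a chain by the norm that equals $q^{-i/e}$ on $\Lambda_i\setminus\Lambda_{i+1}$. For this norm, $y$ has operator norm at most $1$. For $0\leq j<n$, let $\nu_j$ be the least norm of a monic polynomial of degree $j$ in $y$. Then $\nu_0\geq\dots\geq\nu_{n-1}$, and monic polynomials $P_j$ attaining these minima form an orthogonal basis. For the chains in \eqref{chains} we have $\nu_0\leq1$ and
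\[\prod_jq^{\lfloor-\log_q\nu_j\rfloor}=[\Lambda_0:O[y]]\leq I.\]
So there are $\ll(1+\log_qI)^n$ possible sequences $\nu$. It suffices to show that the number of norms with $\|y\|\leq1$ and with a given sequence $\nu$ is
\begin{equation}\label{norms}
\ll\prod_jq^{\lfloor\log_q(\nu_0/\nu_j)\rfloor},
\end{equation}
since each sequence then contributes $\ll[\Lambda_0:O[y]]\,[O_L:\Lambda_0]=I$ to \eqref{chains}.

We build such a norm by choosing the $P_i$ in turn. Put $c(i,j)=\lceil\log_q(\nu_j/\nu_i)\rceil$. As $\|yP_i\|\leq\nu_i$, we have
\[P_{i+1}=yP_i-\sum_{j\leq i}a_{ij}P_j,\qquad a_{ij}\in\varpi^{c(i,j)}O.\]
The norm on the span of $P_0,\dots,P_{i+1}$ depends only on the $a_{ij}$ modulo $\varpi^{c(i+1,j)}$. When $\nu_{i+1}=\nu_i$ there is no choice, and we take $P_{i+1}=yP_i$. The numbers of choices telescope to $\prod_jq^{c(n-1,j)}$.

Not all of these choices occur. Modulo $\varpi$, the matrix of $y$ in the basis $(P_j)$ is block triangular, with one companion block for each maximal run of equal $\nu_j$. If a run ends at $i<n-1$, the residues of the $a_{ij}$ for $j$ in that run are thus determined by a monic divisor of $\chi$ modulo $\varpi$. There are at most $2^n$ such divisors. So the number of norms is at most
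\[2^{n^2}\prod_{\nu_j>\nu_{n-1}}q^{c(n-1,j)-1}\leq2^{n^2}\prod_jq^{\lfloor\log_q(\nu_j/\nu_{n-1})\rfloor}.\]

Finally, consider the pairing on $L$ given by the coefficient of $y^{n-1}$ in a product. The element $y$ is self-adjoint, the flag defined by degrees is self-dual, and $\langle y^j,y^{n-1-j}\rangle=1$. So the dual norm also satisfies $\|y\|\leq1$, and its sequence is $(\nu_{n-1-j}^{-1})_j$. Applying the last bound to the dual norms gives \eqref{norms}.
\end{proof}

\begin{lemma}\label{orb}
For any $A$ and any maximal order $\cO\subset A$, we have $\Orb(y,\cO)\ll I^{1+\eps}$, uniformly in $v$. If $A$ is split and $I=1$, then $\Orb(y,\cO)=1$.
\end{lemma}

\begin{proof}
The last assertion holds because the fractional ideals of $O_L$ are principal. At the finitely many places with $q<2n$, the first assertion follows from Harish-Chandra's theorem that $|\disc\chi|^{1/2}$ times the orbital integral of a fixed test function is bounded \cite{HC2}.

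Suppose that $q\geq2n$, and write $A=\Mat_r(\Delta)$ with $\Delta$ of degree $s$. After adding an element of $O$ to $y$, we may assume that $y\in O_L^\times$. Then $\Orb(y,\cH)$ is the orbital integral of the idempotent $e_\cH$ attached to the group $\cH^\times$. Let $y^*\in\GL_n(F)$ have characteristic polynomial $\chi$. We claim that
\begin{equation}\label{transfer}
\Orb(y,\cO)=\sum_{\mathbf n}c_{\mathbf n}\Orb(y^*,\cH_{\mathbf n}),
\end{equation}
where $\mathbf n$ runs over the partitions of $n$, the order $\cH_{\mathbf n}\subset\Mat_n(F)$ has type $\mathbf n$, and the $c_{\mathbf n}$ depend only on $n$ and $s$. Lemma \ref{splitorb} then completes the proof.

Explicit transfers of parahoric idempotents were found by Cohen \cite{Co}; here is a short derivation of the form we need. By the local Jacquet--Langlands correspondence \cite{DKV}, $e_\cO$ has a transfer $f$ to $\GL_n(F)$. On a representation induced from discrete series, the trace of $f$ is $(-1)^{n-r}$ times the number of independent $\cO^\times$-fixed vectors in the corresponding representation of $A^\times$, and it is zero if there is no such representation. So this trace is $(-1)^{n-r}$ on products of $r$ unramified twists of the Steinberg representation $\mathrm{St}_s$, and it vanishes otherwise.

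The trace of $e_{\cH_{\mathbf n}}$ vanishes except on products of unramified twists of $\mathrm{St}_{a_1},\dots,\mathrm{St}_{a_j}$. There it is the number $M_{\mathbf a\mathbf n}$ of matrices of zeros and ones with row sums $\mathbf a$ and column sums $\mathbf n$. The matrix $(M_{\mathbf a\mathbf n})$ expresses the elementary symmetric functions in terms of the monomial ones, so it is invertible. We can therefore choose the $c_{\mathbf n}$ so that $f-\sum c_{\mathbf n}e_{\cH_{\mathbf n}}$ has trace zero on all tempered representations. By Kazhdan's density theorem \cite{Ka}, its regular semisimple orbital integrals vanish. This is \eqref{transfer}.
\end{proof}

\subsection{The global bound}

We return to the notation of \S\ref{slopes}. Let $B^{\mathrm{reg}}(g,R)$ be the set of elements of $B(g,R)$ with separable reduced characteristic polynomial.

\begin{prop}\label{spectral}
Fix $C>0$. For all $A$ with $\ell(A)\leq Ch$, we have
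\[\frac1{\vol(K_f)}\int_{\{g\in[G]\,:\,\delta(g)\leq Ch\}}\#B^{\mathrm{reg}}(g,R)\,dg\ll_C e^{(n^2+\eps)h}.\]
\end{prop}

\begin{proof}
There are $\ll e^{n(n+1)h/2}$ possible characteristic polynomials $\chi\in O_k[t]$. Each belongs to at most one conjugacy class of elements $y\in A$. Fix $y$, and write $L=k[y]=\prod_{i=1}^jL_i$ as a product of fields, with absolute discriminant $d_L$. Let $T=L^\times/\mathbb G_m$ be the centraliser of $y$ in $G$. Normalise the measures so that $K_v$ and the image of $O_{L,v}^\times$ have volume $1$ at the finite places, and use fixed measures at the infinite places. The contribution of the class of $y$ is then
\begin{equation}\label{class}
\int_{T(\A)\backslash G(\A)}1_{B(g,R)}(y)\ \vol\{t\in T(k)\backslash T(\A):\delta(tg)\leq Ch\}\,dg.
\end{equation}

We first bound the inner volume when $y\in B(g,R)$. Let $\chi_i$ be the factor of $\chi$ belonging to $L_i$, and let $W_i\subset W_{tg}$ be the kernel of $\chi_i(y)$. The element $(\chi/\chi_i)(y)$ has height $O(h)$, and it induces an isomorphism from the generic fibre of a quotient of $W_{tg}$ onto that of $W_i$. So the slope of $W_i$ lies between $\mu_{\min}(W_{tg})-O(h)$ and $\mu_{\max}(W_{tg})$. If $\delta(tg)\leq Ch$, the slopes of the $W_i$ therefore differ from each other by $O(h)$. These slopes are translates of the numbers $\log|t_i|/[L_i:k]$, which define a homomorphism $T(k)\backslash T(\A)\to\R^j/\R$. Its kernel has volume $\ll|d_L|^{1/2+\eps}$, by the standard upper bound for the product of the class number and the regulator. So the inner volume is $\ll h^n|d_L|^{1/2+\eps}$.

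What remains of \eqref{class} is a product of local orbital integrals. Let $I=[O_L:O_k[y]]$. The product of the norms of the places that divide $I$ or ramify in $A$ is $e^{O(h)}$. By Lemma \ref{orb} and the divisor bound, the finite places therefore contribute $\ll e^{\eps h}I^{1+\eps}$. At the infinite places, we rescale $y$ by $R$ and use the boundedness of normalised orbital integrals on real Lie algebras \cite{HC1}. These places contribute
\[\ll e^{n(n-1)h/2}\,|N_{k/\Q}\disc\chi|^{-1/2}.\]
Since $|d_L|I^2\asymp|N_{k/\Q}\disc\chi|\leq e^{O(h)}$, the integral \eqref{class} is $\ll e^{n(n-1)h/2+O(\eps h)}$. Summing over $\chi$ proves the proposition.
\end{proof}

\section{The distribution of the type map}\label{proofs}

\subsection{An integral formula for each type}

Fix a window $\Omega$, and let $N_A(R)$ be the number of points of $U(k)\cap R\cdot\Omega$ of type $A$. For a finite place $v$, let $b_v$ be the indicator function of $\cO_v^m$.

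Let $v$ be infinite. The orbit of a generating tuple is closed, so it contains a point of minimal Hilbert--Schmidt norm, which satisfies $\sum[x_i,x_i^*]=0$. By the Kempf--Ness theorem, no non-zero solution of this equation maps to the vertex of $\cM$. By homogeneity, $\pi$ is proper on the set of solutions. So some compact subset of $A_v^m$ meets every generating orbit above $\Omega_v$. Let $b_v\geq0$ be continuous, compactly supported, and equal to $1$ near this subset. There are only finitely many possible algebras $A_v$, and we choose $b_v$ once for each. Theorem \ref{main} is unaffected by rescaling $\Omega$, so we may assume that $b_v$ is supported on tuples of norm at most $1$.

For every $v$, define $f_v$ to be zero on the tuples that do not generate or do not lie above $\Omega_v$. On the other tuples, put
\[f_v(x)=b_v(x)\Big/\int_{G(k_v)}b_v(g^{-1}xg)\,dg.\]
The integral of $f_v$ over a generating orbit is $1_{\Omega_v}(\pi(x))$. Hence $\prod_v\int f_v=\tau(\Omega^A)$. Each $f_v$ is bounded and continuous almost everywhere, and $f_v\leq b_v/\vol(K_v)$ for $v$ finite. Set
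\[F_{A,R}(g)=\sum_{x\in A^m,\ \pi(x)\in U}\ \prod_{v\nmid\infty}f_v(g_v^{-1}xg_v)\prod_{v\mid\infty}f_v(R^{-1}g_v^{-1}xg_v).\]
By \eqref{decomp}, and because $G(k)$ acts freely on generating tuples,
\begin{equation}\label{unfold}
N_A(R)=\int_{[G]}F_{A,R}(g)\,dg,\qquad
F_{A,R}(g)\ll\frac{\#\{x\in B(g,R)^m:\pi(x)\in U\}}{\vol(K_f)}.
\end{equation}

\begin{lemma}\label{pointwise}
For fixed $A$ and $g$, we have $e^{-mn^2h}F_{A,R}(g)\to\tau(\Omega^A)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a large finite set of places, and replace $f_v$ by $b_v/\vol(K_v)$ for $v\notin\Sigma$. The new adelic function is Riemann integrable, and the complement of $\pi^{-1}(U)$ is closed of measure zero at an infinite place. By equidistribution of lattice points, the new sum divided by $e^{mn^2h}$ tends to the integral of this function. This integral tends to $\tau(\Omega^A)$ as $\Sigma$ grows.

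Let $v\notin\Sigma$. If the reduction of $x\in\cO_v^m$ generates $\Mat_n(\mathbb F_{q_v})$, then $\cO_v$ is the only maximal order containing $x$, so $f_v(x)=1/\vol(K_v)$. The non-generating tuples have codimension $(m-1)(n-1)\geq2$. By Ekedahl's sieve \cite{Ek}, the upper density of the lattice points that reduce into a fixed subscheme of codimension at least $2$ at some $v\notin\Sigma$ tends to zero as $\Sigma$ grows. So the replacement is negligible in the limit.
\end{proof}

To sum over $A$, we use the following two estimates.

\begin{prop}\label{twobounds}
Let $\cS\subset[G]$ be a measurable set on which $\lambda$ takes values in a unit cube. Suppose that $F_{A,R}(g)\neq0$ for some $g\in\cS$, and use $\lambda(g)$ to define
\[X=\Theta-(m-1)E+mS-\tfrac12n^2\ell,\qquad Y=(m-1)(S-E).\]
Then
\[e^{-mn^2h}\int_\cS F_{A,R}\ll\min\big(e^{-X},\ e^{\eps h-Y}\big).\]
\end{prop}

\begin{proof}
For the first bound, apply \eqref{clifford2} to all $m$ matrices in \eqref{unfold}, and use \eqref{volK} and Lemma \ref{cuspvolume}. For the second, apply \eqref{clifford2} to $x_2,\dots,x_m$ and Proposition \ref{spectral} to $x_1$. The hypotheses of that proposition hold by parts (2) and (4) of Lemma \ref{generic}.
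\end{proof}

\subsection{Algebras of large discriminant}

We now show that one of the two savings always exceeds the growth rate \eqref{algebras} of the number of algebras. This is the only place where the full assumption \eqref{H} is used.

\begin{lemma}\label{saving}
Assume \eqref{H}. In Proposition \ref{twobounds}, if $\ell>0$ then $\max(X,Y)\geq\frac{25}{24}\ell_0-O(1)$.
\end{lemma}

\begin{proof}
Suppose first that $n$ is prime. Then $A$ is a division algebra, so $\lambda=0$ and
\[Y=\tfrac12(m-1)n^2\min(h,\ell).\]
We have $\ell\geq\ell_0/2$. By Lemma \ref{generic}(5), we also have $h\geq\ell_0/3-O(1)$ if $m\geq3$, and $h\geq\ell_0/4-O(1)$ if $m=2$. So $Y\geq\frac43\ell_0-O(1)$ if $m\geq3$, and $Y\geq\frac98\ell_0-O(1)$ if $m=2$ and $n\geq3$.

Now suppose that $(m-1)n^2\geq500$. By Lemma \ref{generic}(2),
\begin{equation}\label{XY}
X\geq(m-2)S+\big(2S-\tfrac12n^2\ell\big),\qquad Y\geq(m-2)S+(S-\Theta).
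\end{equation}
As a function of $\ell$, the quantity $S$ is concave and non-decreasing. Its values at $0$, $h$ and $2h$ are $0$, $(n^2h-\Theta)/2$ and $n^2h/2$. Write $\ell=th$. Using $\Theta\leq\frac5{12}n^2h$, we get the following lower bounds, in units of $n^2h$:
\[
\begin{array}{c|ccc}
 & 0\leq t\leq1 & 1\leq t\leq2 & t\geq2\\ \hline
S & 7t/24 & (2+5t)/24 & 1/2\\
2S-\frac12n^2\ell & t/12 & (2-t)/12 & \\
S-\Theta & & (5t-8)/24 & 1/12
\end{array}
\]
For $1\leq t\leq2$, the larger of the last two entries is at least $1/42$, their common value at $t=12/7$. So, for all $t\leq2$, \eqref{XY} gives
\[\max(X,Y)\geq(m-1)n^2\ell/84\geq5\ell.\]
For $t\geq2$, \eqref{XY} and Lemma \ref{generic}(4) give
\[Y\geq\frac{(m-1)n^2h}{12}\geq\frac{(m-1)n^2}{48\lceil\log_2n\rceil}\,\ell-O(1).\]
We have $(m-1)n^2\geq100\lceil\log_2n\rceil$. This follows from our assumption if $n\leq32$, and it holds for all $n>32$. So in both cases $\max(X,Y)\geq\frac{25}{12}\ell-O(1)$, and we conclude using $\ell_0\leq2\ell$.
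\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{unfold}, we must integrate $e^{-mn^2h}F_{A,R}$ over $\bigsqcup_A[G_A]$. Put $\eta=1/(2n^2+12)$ and divide this space into three regions. By Lemma \ref{generic}(2), for each $A$ the values of $\lambda$ on the support of $F_{A,R}$ are covered by $O(h^n)$ unit cubes.

Consider first the region $\ell>\eta h$. By Proposition \ref{twobounds}, Lemma \ref{saving} and \eqref{algebras}, it contributes
\[\ll h^ne^{\eps h}\sum_{\ell_0(A)>\eta h}e^{-25\ell_0(A)/24}\ll h^ne^{\eps h-\eta h/48}.\]
This tends to zero if $\eps$ is small enough.

Consider next the region where $\ell\leq\eta h$ and $\delta(g)>h/2$. Here $X\geq h/2-n^2\eta h/2$ by Lemma \ref{generic}(2), and there are $\ll e^{3\eta h}$ algebras. So the contribution is $\ll h^ne^{-h/4}$.

Finally, suppose that $\ell\leq\eta h$ and $\delta(g)\leq h/2$. Then $E=0$, and $\varphi=n^2$ on $[-h,\ell-h]$, so $S=n^2\ell/2$. By \eqref{volK}, \eqref{clifford2} and \eqref{unfold},
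\[e^{-mn^2h}F_{A,R}(g)\ll e^{-(m-1)n^2\ell/2}.\]
The right side does not depend on $R$, and it is integrable on $\bigsqcup_A[G_A]$ by \eqref{tamagawa} and \eqref{summable}. Each pair $(A,g)$ lies in this region once $R$ is large. By Lemma \ref{pointwise} and dominated convergence,
\[e^{-mn^2h}\sum_AN_A(R)\longrightarrow\sum_A\vol[G_A]\,\tau(\Omega^A)=n\,\tau(\Omega^{\Br}).\]
The same argument for a single $A$ gives the second assertion. In that case the first region is eventually empty, so only the assumption $(m,n)\neq(2,2)$ is needed.
\end{proof}

\subsection{Fields of moduli and fields of definition}

\begin{proof}[Proof of Theorem \ref{law}]
The local laws are given by Proposition \ref{localvolume}. As $\operatorname{Prob}(a_v\neq0)=O(q_v^{-2})$, almost surely only finitely many $a_v$ are non-zero. Every local algebra of degree $n$ has positive probability, because its small generating tuples form a non-empty open set lying above $\Omega_v$. Hence $\tau(\Omega^A)>0$ for all $A$. By Theorem \ref{main}, the proportion of points of type $A$ tends to $\tau(\Omega^A)/\tau(\Omega^{\Br})$. By the Albert--Brauer--Hasse--Noether theorem, this is the stated conditional probability. The last assertion follows, as there are both split and non-split algebras of degree $n$ over $k$.
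\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
Let $N(B)$ count the integral points of $U$ with $|z|\leq B$, and let $N'(B)$ count the rational points of $U$ of height at most $B$. For a rational point $z$, the integers $t$ such that $t\cdot z$ is integral form a non-zero ideal. Counting the pairs $(t,t\cdot z)$ with $1\leq t\leq B$ and $t\cdot z$ integral of size at most $B$, we get
\[\lfloor B\rfloor N(B)=\sum_{d\geq1}N'(B/d).\]
The formula follows from Theorem \ref{main} by M\"obius inversion. Scaling preserves the type, so the same argument applies to each type separately.
\end{proof}

\begin{ex}
Let $n=2$ and $m\geq3$. After multiplication by $1-q^{-2}$, the volumes \eqref{mass} of the split type and of the quaternionic type become
\[1-\tfrac12(q^{1-m}+q^{-m})\qquad\text{and}\qquad\tfrac12(q^{1-m}-q^{-m}).\]
Their sum is $1-q^{-m}$ and their difference is $1-q^{1-m}$. If $k$ is totally imaginary, a quaternion algebra is given by an even set of finite places. So the total mass of all types is $\frac12\big(\zeta_k(m)^{-1}+\zeta_k(m-1)^{-1}\big)$, which gives \eqref{quat}.
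\end{ex}

\end{document}
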